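\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{A one-multiplier proof of the stability and zero viscosity limit of steady plane Poiseuille-Couette flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jiang and Zhou on steady Navier-Stokes flows near a plane Poiseuille-Couette flow in a finite channel with no-slip walls. First, we obtain the whole linear estimate from one weighted multiplier. Then one product estimate gives existence, uniqueness and the zero viscosity limit. Moreover, the argument applies to channels of any length and, with no external force, to every positive shear profile with at most simple zeros on the walls. Finally, we correct one clause of the original statement: the velocity is in $H^4$ only under a compatibility condition at the two inflow corners. We prove the $H^4$ bound whenever this condition holds, and away from these corners in all cases.
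\end{abstract}

\section{Introduction}

The behaviour of shear flows at high Reynolds number is a classical question of hydrodynamic stability. For steady flows with a Prandtl layer, the zero viscosity limit was justified in \cite{GN} over a moving plate and in \cite{GI,GZ,GY} over a fixed wall. Steady flows near Poiseuille or Poiseuille-Couette flow in periodic or infinite channels are studied in \cite{GGKRS,JST,SWX}. In a finite channel, Iyer and Zhou \cite{IZ} treated shear flows which satisfy the no-slip condition and are linear to high order at the walls. Jiang and Zhou \cite{JZ} then proved the stability of the Poiseuille-Couette family
\[
U(y)=\alpha_1y+\alpha_2y(2-y),\qquad \alpha_1,\alpha_2\ge0,\quad \alpha_1+\alpha_2>0 .
\]
The purpose of this paper is to give a simpler proof of that result, \cite[Theorem 1.1]{JZ}.

Let $\Omega=(0,L)\times(0,2)$, $0<\e\le1$ and $\bu^0=(\mu(y),0)$. We look for $\bu^\e=(u^\e,v^\e)$ and $P^\e$ such that
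\begin{equation}\label{NS}
\bu^\e\cdot\nabla\bu^\e+\nabla P^\e-\e\Delta\bu^\e=\mathbf f^\e,\qquad \dv\bu^\e=0\quad\text{in }\Omega,
\end{equation}
with the boundary conditions of \cite{JZ}:
\begin{equation}\label{BC}
\begin{gathered}
u^\e=\mu,\ \ v^\e_x=0\ \text{ on } x=0;\qquad v^\e=\partial_x\curl\bu^\e=0\ \text{ on } x=L;\\
\bu^\e=\bu^0\ \text{ on the walls } y=0,\ y=2 .
\end{gathered}
\end{equation}
Here $\curl(u,v)=u_y-v_x$, and pressures are identified up to constants. All we shall use about the profile is that, for some $K\ge1$,
\begin{equation}\label{H}
\mu(y)\ge K^{-1}y(2-y),\qquad \|\mu\|_{C^4([0,2])}\le K .
\end{equation}

\noindent{\sc Notation:} $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\Omega)$, and $|\cdot|_2$ is the norm of $L^2(0,2)$. We set $|\nabla^2q|^2=q_{xx}^2+2q_{xy}^2+q_{yy}^2$. The constant in $\lesssim$ depends only on $K$ and $L$ (and on $p$ in $L^p$ estimates), while $C_K$ depends only on $K$. The \emph{inflow corners} are $(0,0)$ and $(0,2)$, and $\Omega'$ is any subdomain of $\Omega$ at positive distance from them.

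\medskip
Write $\bu^\e-\bu^0=\bu=(u,v)=(\psi_y,-\psi_x)$ with $\psi(0,0)=0$. For $\bu^\e\in H^3$, the conditions \eqref{BC} say that $\psi$ belongs to
\begin{align*}
\X=\{\psi\in H^4(\Omega):\ &\psi=\psi_{xx}=0\text{ on }x=0,\quad \psi_x=\psi_{xxx}=0\text{ on }x=L,\\
&\psi=\psi_y=0\text{ on the walls}\}.
\end{align*}
The curl of \eqref{NS} is
\begin{equation}\label{eq}
\cL\psi=h-N(\psi,\psi),\qquad h:=\e\mu'''+\curl\mathbf f^\e,
\end{equation}
where
\[
\cL\psi=\mu\Delta\psi_x-\mu''\psi_x-\e\Delta^2\psi,\qquad
N(\bar\psi,\psi)=\bar\psi_y\Delta\psi_x-\bar\psi_x\Delta\psi_y .
\]
Conversely, \eqref{eq} says that $\mathbf f^\e+\e\Delta\bu^\e-\bu^\e\cdot\nabla\bu^\e$ is curl free, hence equal to some $\nabla P^\e$. If $\mathbf f^\e\in H^2$, then $P^\e\in H^2$, and $P^\e\in H^3$ when $\bu^\e\in H^4$. It therefore suffices to solve \eqref{eq} in $\X$.

\subsection{Main theorems}

Our first result is the theorem of Jiang and Zhou, with its regularity clause corrected.

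\begin{theorem}\label{T1}
Let $\mathbf f^\e=0$, $L>0$ and $\gamma>0$. There are $\e_0,\alpha_0,C>0$, depending only on $\alpha_1,\alpha_2,L$, with $\e_0=1$ when $L$ is small, such that the following holds. Assume that $\e\le\e_0$ and that $\mu\in C^4([0,2])$ satisfies
\begin{equation}\label{close}
\mu(0)=0,\qquad\mu(2)=2\alpha_1,\qquad\|\mu-U\|_{C^4}\le\alpha_0\e^{\frac38+\gamma}.
\end{equation}
Write $\bu^\e=\bu^0+\e^{\frac{11}8+\gamma}\hat\bu$ with $\hat\bu=(\hat u,\hat v)$.

{\rm(i)} Problem \eqref{NS}--\eqref{BC} has exactly one solution in $H^3(\Omega)\times H^2(\Omega)$ with
\begin{equation}\label{T1a}
\|\hat v\|+\e^{\frac12}\|\nabla^2\hat v\|+\e\|\hat u_{yy}\|+\e^{\frac32}\|\nabla^3\hat\bu\|\le C\alpha_0 .
\end{equation}
It satisfies
\begin{equation}\label{T1b}
\|\bu^\e-\bu^0\|_{L^\infty}\le C\e^{\frac98+\gamma},\quad
\|u^\e-\mu\|_{H^2}\le C\e^{\frac38+\gamma},\quad
\|v^\e\|_{H^2}\le C\e^{\frac78+\gamma}.
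\end{equation}
In particular $\bu^\e\to(U,0)$ in $H^2(\Omega)$ as $\e\to0$.

{\rm(ii)} Whenever $\bu^\e\in H^4(\Omega)$, we have $P^\e\in H^3(\Omega)$ and
\begin{equation}\label{T1c}
\e^{\frac52}\|\nabla^4\hat\bu\|\le C\alpha_0 .
\end{equation}
In all cases \eqref{T1c} holds in the norms of $L^2(\Omega')$ and of $L^p(\Omega)$, $1<p<2$, with $C$ depending also on $\Omega'$ or $p$.
\end{theorem}

We deduce it from two statements about general shear flows.

\begin{theorem}\label{T2}
There are $\e_0,c_0,c_1>0$, depending only on $K$ and $L$, with $\e_0=1$ when $L\le L_0(K)$, such that the following holds. If $\mu$ satisfies \eqref{H}, $\e\le\e_0$, $\mathbf f^\e\in H^2(\Omega)$ and $\|h\|_{H^1}\le c_0\e^{11/12}$, then \eqref{NS}--\eqref{BC} has a solution with
\begin{equation}\label{T2a}
\|v\|_{H^1}+\e^{\frac14}\|\bu\|_{L^\infty}+\e^{\frac12}\|v\|_{H^2}+\e\|\bu\|_{H^2}+\e^{\frac32}\|\bu\|_{H^3}\lesssim\|h\|_{H^1}.
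\end{equation}
It is the only solution in $H^3\times H^2$ with $\|v\|_{H^1}\|v\|_{H^2}\le c_1\e^{4/3}$.
\end{theorem}

\begin{theorem}\label{T3}
The solution in Theorem \ref{T2} satisfies, for $1<p<2$,
\begin{equation}\label{T3a}
\e^{\frac52}\big(\|\bu\|_{W^{4,p}(\Omega)}+\|\bu\|_{H^4(\Omega')}\big)\le C(K,L,p,\Omega')\|h\|_{H^1}.
\end{equation}
Assume also that $h\in W^{1,4}(\Omega)$. Then $h+\mu\Delta v$ is continuous on $\overline\Omega$, and $\bu\in H^4(\Omega)$ if and only if
\begin{equation}\label{comp}
h+\mu\Delta v=0\quad\text{at both inflow corners.}
\end{equation}
In that case $\e^{5/2}\|\bu\|_{H^4}\lesssim\|h\|_{W^{1,4}}$. Moreover, every solution of \eqref{NS}--\eqref{BC} in $H^4(\Omega)\times H^3(\Omega)$, small or not, satisfies \eqref{comp}.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{JZ} assumes $L\ll1$ and has the rate $\e^{7/8}$ for $\|u^\e-\mu\|_{L^\infty}$. Its only assertion not contained in Theorem \ref{T1} is that $(\bu^\e,P^\e)$ \emph{always} lies in $H^4(\Omega)\times H^3(\Omega)$, and this assertion is false. Indeed, for small $c>0$ the profile
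\[
\mu=U+c\,\e^{\frac38+\gamma}y^2(2-y)
\]
satisfies all the hypotheses. But $\mu(0)=0$ and $h(0,0)=\e\mu'''(0)\ne0$, so by \eqref{comp} there is no $H^4$ solution. The identities $v_{xxx}(0,0)=v_{xxx}(0,2)=0$ used in \cite[Section 3.2]{JZ} amount to assuming \eqref{comp}. For Poiseuille flow ($\alpha_1=0$), condition \eqref{comp} is simply $\mu'''(0)=\mu'''(2)=0$.
\end{remark}

\begin{remark}
The paper \cite{JZ} has two further theorems. The forced result \cite[Theorem 1.3]{JZ} is the case $\|h\|_{H^1}\lesssim\alpha_0\e^{11/8+\gamma}$ of Theorems \ref{T2} and \ref{T3}, with its $H^4$ clause corrected as in Theorem \ref{T3}. Here \eqref{H} makes explicit that $\mu'(2)\neq0$ if $\mu(2)=0$, which the weighted inequalities of \cite{JZ} also need.

If $\mathbf f^\e=0$, then $\|h\|_{H^1}\lesssim\e\|\mu'''\|_{C^1}$. So for small $\e$, Theorem \ref{T2} applies to \emph{every} profile satisfying \eqref{H}, and gives $\|\bu\|_{H^2}\lesssim\|\mu'''\|_{C^1}$ and $\|\bu\|_{L^\infty}\lesssim\e^{3/4}$. This yields existence and the zero viscosity limit for the finite perturbations of Couette flow in \cite[Theorem 1.2]{JZ}, without correctors. We do not reprove the boundary layer expansion or the $O(\e)$ rate in $L^\infty$ stated there.
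\end{remark}

Let us compare the two proofs. In \cite{JZ}, the multipliers $v$, $q_x$ and $v_{xxx}$, where $q=v/\mu$, give three estimates that are coupled through the smallness of $L$. They are derived once for a Leray-Schauder argument and again uniformly in $\e$, and are closed by an $H^4$ estimate of $v$ that requires a lifting of boundary data. We test the equation once, with
\[
\partial_x\big((1-\lambda x)\,q\big),\qquad\lambda>0\text{ small}.
\]
Since the weight is inside the derivative, the convection and viscous terms are coercive together. Linear existence then follows from the Fredholm alternative. The nonlinear term is a divergence, so the same $x$-derivative can be moved onto its flux. Fourth derivatives of the velocity play no part in existence or uniqueness.

Several ingredients are borrowed. The quotient $q$ and the positivity of the Rayleigh operator go back to \cite{GN}. The positivity of the viscous term against the quotient, including the sign of the wall terms, and inequalities of the type \eqref{hardy} are due to Guo and Iyer \cite{GI}. The unweighted multiplier $q_x$, the reflections in $x$ and the interpolation of the trace of $v_{xx}$ appear in \cite{JZ}. Affine weights in $x$ are applied to the quotient of the stream function, under Dirichlet conditions, in \cite{GZ,GY}; the latter also credits them to Iyer and to Iyer and Masmoudi. Corner conditions like \eqref{comp} are classical for elliptic problems \cite{Gr}.

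In Section 2 we solve the linearized system. In Section 3 we prove the main theorems. The Appendix contains a regularity lemma that is needed only for the fourth derivatives.

\section{Solvability and uniform estimates for the linearized system}

Throughout this section $\mu$ satisfies \eqref{H}. For $\psi\in\X$ put $v=-\psi_x$ and $q=v/\mu$. Then $v\in H^3$, and $v=v_y=0$ on the walls. By \eqref{H}, a zero of $\mu$ is simple and lies on a wall. The formula $v/y=\int_0^1v_y(x,ty)\,dt$ and its analogue at $y=2$ show that $\psi\mapsto q$ is bounded from $\X$ into $H^2(\Omega)$, and that
\begin{equation}\label{qbc}
q=0\text{ on the walls},\qquad q_x=0\text{ on }x=0,\qquad q=v_{xx}=0\text{ on }x=L .
\end{equation}
We set
\begin{gather*}
A=\|\mu\nabla q\|,\qquad B=|\mu q_y(0,\cdot)|_2,\qquad D=\e^{\frac12}\|\sqrt\mu\,\nabla^2q\|,\\
\|\psi\|_\X=A+B+D+\e^{\frac32}\|\psi\|_{H^4},\qquad\rho=\mu+\e^{\frac13}.
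\end{gather*}
With this norm $\X$ is a Banach space. The result of this section is the following.

\begin{theorem}\label{lin}
There is $\e_0=\e_0(K,L)>0$, equal to $1$ when $L\le L_0(K)$, such that $\cL:\X\to L^2(\Omega)$ is an isomorphism for $\e\le\e_0$. For any $h\in H^1$, and any $\mathbf F=(F_1,F_2)\in H^1$ vanishing on $x=0$,
\begin{equation}\label{linest}
\|\cL^{-1}h\|_\X\lesssim\|h\|_{H^1},\qquad
\|\cL^{-1}\dv\mathbf F\|_\X\lesssim\|\rho^{-1}\mathbf F_x\|+\e^{\frac12}\|\dv\mathbf F\| .
\end{equation}
\end{theorem}

\subsection{Preliminaries}

We use the classical theory of the biharmonic Dirichlet problem (\cite{ADN}; see also \cite[Chapter 2]{GGS}) on the periodic strip $\Sigma=(\mathbb R/4L\mathbb Z)\times(0,2)$, which has no corners. For integers $k\ge4$ and $1<p<\infty$, the map $\psi\mapsto(\Delta^2\psi,\psi|_{\partial\Sigma},\psi_y|_{\partial\Sigma})$ is an isomorphism
\begin{equation}\label{ADN}
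W^{k,p}(\Sigma)\to W^{k-4,p}(\Sigma)\times W^{k-\frac1p,p}(\partial\Sigma)\times W^{k-1-\frac1p,p}(\partial\Sigma).
\end{equation}
We extend functions from $\Omega$ to $\Sigma$ oddly across $x=0$ and evenly across $x=L$. This identifies $\X$ with the functions in $H^4(\Sigma)$ that have these symmetries and zero Dirichlet data. Hence
\begin{equation}\label{iso}
\Delta^2:\X\to L^2(\Omega)\text{ is an isomorphism, and }\|\psi\|_{H^4}\lesssim\|\Delta^2\psi\| .
\end{equation}

Next we record what the norm of $\X$ controls. Put
\[
Z=\e^{\frac12}\|\nabla q\|,\qquad [v]^2=\int_0^L\sup_y|\nabla v(x,y)|^2\,dx .
\]

\begin{lemma}\label{emb}
For $\psi\in\X$ and $0<\delta\le1$,
\begin{gather}
\|q\|+|q(0,\cdot)|_2+\|v\|_{H^1}\lesssim A+B,\label{e1}\\
Z\le C_K\big(\delta^{\frac12}D+\delta^{-1}\e^{\frac12}A\big),\qquad \e^{\frac12}\|v\|_{H^2}\lesssim D+Z,\label{e2}\\
\|\rho\nabla q\|+\e^{\frac12}\big(\|\rho^{-\frac12}\nabla^2v\|+\|v\|_{H^2}+\|\psi\|_{H^2}\big)+\e\|\psi\|_{H^3}\lesssim\|\psi\|_\X,\label{e3}\\
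\|\bu\|_{L^\infty}\lesssim[v]\lesssim\|v\|_{H^1}^{\frac12}\|v\|_{H^2}^{\frac12}\lesssim\e^{-\frac14}\|\psi\|_\X .\label{e4}
\end{gather}
\end{lemma}

\begin{proof}
Let $G\in H^1(0,2)$ and $\chi=(1-y/\delta)_+$. The identity $\int(\chi G)^2=-2\int y\chi G(\chi G)'$ gives $|\chi G|_2\le2|y(\chi G)'|_2$. We have $y\chi\le\min(y,\delta)$, $|\chi'|\le1/\delta$ and $1-\chi\le y/\delta$, and $y\le K\mu$ on $(0,1)$. This bounds $G=\chi G+(1-\chi)G$ on $(0,1)$. Arguing symmetrically on $(1,2)$, we get
\begin{equation}\label{hardy}
|G|_2\le C_K\big(|\min(\mu,\delta)G'|_2+\delta^{-1}|\mu G|_2\big).
\end{equation}
Take $G=q(x,\cdot)$ and $\delta=1$. Since $|\mu q(x,\cdot)|_2\le\sqrt L\,A$ by \eqref{qbc}, this gives \eqref{e1}. Taking $G=\nabla q(x,\cdot)$ and using $\min(\mu,\delta)\le\sqrt{\delta\mu}$ gives the first part of \eqref{e2}. The second part follows from
\begin{equation}\label{pt}
|\nabla^2v|\lesssim\mu|\nabla^2q|+|\nabla q|+|q|,\qquad\|q\|\le2\|q_y\| .
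\end{equation}

The choice $\delta=\e^{1/3}$ yields $\e^{-1/6}Z\lesssim A+D$. By \eqref{pt} and $\rho\ge\max(\mu,\e^{1/3})$, this bounds the first three terms of \eqref{e3}. For the other two, use $\psi=-\int_0^xv$ and $\|\psi\|_{H^3}^2\lesssim\|\psi\|_{H^2}\|\psi\|_{H^4}$. Finally, \eqref{e4} follows from $u=-\int_0^xv_y$, $v=-\int_x^Lv_x$ and $\sup|G|^2\lesssim|G|_2(|G|_2+|G'|_2)$.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}

Let $\psi\in\X$ and $f=\cL\psi$. In terms of $q$,
\begin{equation}\label{Lq}
-f=\mu\Delta v-\mu''v+\e\Delta^2\psi=\dv(\mu^2\nabla q)+\e\Delta^2\psi .
\end{equation}
Let $w=1-\lambda x$, where $0<\lambda\le\min(1,\frac1{2L})$ will be fixed below, so that $\frac12\le w\le1$. We put $\varphi=wq$ and multiply \eqref{Lq} by $\varphi_x=wq_x-\lambda q$.

\medskip\noindent\emph{The convection term.} Integrating by parts with \eqref{qbc},
\begin{align}
(\dv(\mu^2\nabla q),\varphi_x)&=(\mu^2q_{xx},wq_x-\lambda q)-(\mu^2q_y,wq_{xy}-\lambda q_y)\notag\\
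&=\tfrac{w(L)}2|\mu q_x(L,\cdot)|_2^2+\tfrac{3\lambda}2\|\mu q_x\|^2+\tfrac12B^2+\tfrac\lambda2\|\mu q_y\|^2\notag\\
&\ge\tfrac\lambda2A^2+\tfrac12B^2.\label{conv}
\end{align}

\noindent\emph{The viscous term.} We have $\Delta^2\psi=-v_{xxx}-2v_{xyy}+\psi_{yyyy}$. Using \eqref{qbc} and $\psi_{yyy}(0,\cdot)=0$,
\begin{align*}
-(v_{xxx},\varphi_x)&=(v_{xx},wq_{xx}-2\lambda q_x)-\lambda\int_0^2v_{xx}q\,\big|_{x=0}\,dy,\\
-2(v_{xyy},\varphi_x)&=2(v_{xy},wq_{xy}-\lambda q_y),\\
(\psi_{yyyy},\varphi_x)&=-(\psi_{yyy},\varphi_{xy})=-(v_{yyy},wq_y).
\end{align*}
The terms that carry $w$ are computed for almost every fixed $x$. On a wall where $\mu>0$ we have $q_y=0$. On a wall where $\mu=0$, the function $\mu q_{yy}=v_{yy}-2\mu'q_y-\mu''q$, which is continuous in $y$, vanishes because $q_{yy}\in L^2(0,2)$. In both cases $v_{yy}q_y=2\mu'q_y^2$ on the wall. Substituting $v=\mu q$ and integrating by parts in $y$, we find
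\begin{align*}
\int_0^2(v_{xx}q_{xx}+2v_{xy}q_{xy}-v_{yyy}q_y)\,dy
={}&\int_0^2\mu|\nabla^2q|^2dy-\big[\mu'q_y^2\big]_{y=0}^{y=2}\\
&-\int_0^2(\mu''q_x^2+2\mu''q_y^2+\mu'''qq_y)\,dy .
\end{align*}
Here $-[\mu'q_y^2]_0^2\ge0$, since on each wall either $q_y=0$ or $\mu$ increases into the channel. Therefore
\begin{equation}\label{visc}
\e(\Delta^2\psi,\varphi_x)\ge\tfrac12D^2-C_KZ^2-\lambda E,
\end{equation}
where $E=2\e\|\nabla v_x\|\|\nabla q\|+\e|v_{xx}(0,\cdot)|_2\,|q(0,\cdot)|_2$.

\medskip\noindent\emph{The error terms.} Put $Y^2=D^2+Z^2+\e\|f\|^2$. By \eqref{iso}, \eqref{Lq} and \eqref{e2},
\begin{equation}\label{H4}
\e^{\frac12}\|v\|_{H^2}+\e^{\frac32}\|\psi\|_{H^4}\lesssim Y .
\end{equation}
Hence $\e^2|v_{xx}(0,\cdot)|_2^2\le2\e^2\|v_{xx}\|\|v_{xxx}\|\lesssim Y^2$. With \eqref{e1} this gives $E\lesssim Y(Y+A+B)$, so that
\[
E\le\tfrac14(A^2+B^2)+C_1Y^2,\qquad C_1=C_1(K,L).
\]
Fix $\lambda=\min(1,\frac1{2L},\frac1{4C_1})$. Adding \eqref{conv} and \eqref{visc}, we obtain
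\[
\lambda A^2+B^2+D^2\le4|(f,\varphi_x)|+\e\|f\|^2+C_KZ^2 .
\]
By \eqref{e2} with $\delta=\delta(K)$ small, $C_KZ^2\le\frac14D^2+C_K'\e A^2$. The last term is at most $\frac\lambda2A^2$ if $\e\le\e_0(K,L)$. If instead $L\le L_0(K)$, it is at most $\frac14D^2$ for every $\e\le1$, because \eqref{qbc} gives $\e A^2\le\e L^2\|\mu\nabla q_x\|^2\le KL^2D^2$. In either case, by \eqref{H4} and $Z\lesssim A+D$,
\begin{equation}\label{key}
\|\psi\|_\X^2\lesssim|(f,\varphi_x)|+\e\|f\|^2 .
\end{equation}

\noindent\emph{Conclusion.} By \eqref{key}, $\cL$ is injective. It is a compact perturbation of the isomorphism $-\e\Delta^2$, so it is an isomorphism by the Fredholm alternative. For the two kinds of data,
\begin{align*}
(h,\varphi_x)&=-(h_x,\varphi)-\int_0^2hq\,\big|_{x=0}\,dy,\\
(\dv\mathbf F,\varphi_x)&=(\partial_xF_1,\varphi_x)-(F_2,\varphi_{xy})=(\mathbf F_x,\nabla\varphi).
\end{align*}
By \eqref{e1} and \eqref{e3}, these are bounded by constant multiples of $\|h\|_{H^1}\|\psi\|_\X$ and $\|\rho^{-1}\mathbf F_x\|\|\psi\|_\X$ respectively. Inserting this in \eqref{key} proves \eqref{linest}.\qed

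\section{Proofs of the main theorems}

\noindent\textbf{Proof of Theorem \ref{T2}.}

\emph{Step I: The nonlinear term.} Let $\bar\psi,\psi\in\X$, $\bar\bu=(\bar u,\bar v)=(\bar\psi_y,-\bar\psi_x)$ and $\omega=\Delta\psi$. Then $N(\bar\psi,\psi)=\dv\mathbf F$ with $\mathbf F=\omega\bar\bu$. Since $\omega=0$ on $x=0$ and $\omega_x=-\Delta v$, we have
\[
\sup_x|\rho^{-\frac12}\omega(x,\cdot)|_2\le\sqrt L\,\|\rho^{-\frac12}\Delta v\| .
\]
Also $|\bar\bu_x|=|\nabla\bar v|$. So \eqref{e3} and \eqref{e4} give
\[
\|\rho^{-\frac12}\mathbf F_x\|+\e^{\frac12}\|\dv\mathbf F\|
\lesssim[\bar v]\big(\|\rho^{-\frac12}\Delta v\|+\e^{\frac12}\|\psi\|_{H^3}\big)
\lesssim\e^{-\frac12}[\bar v]\,\|\psi\|_\X .
\]
As $\rho^{-1/2}\le\e^{-1/6}$, Theorem \ref{lin} and \eqref{e4} yield constants $C_2,C_3$, depending on $K$ and $L$, with
\begin{equation}\label{bil}
\|\cL^{-1}N(\bar\psi,\psi)\|_\X\le C_2\e^{-\frac23}[\bar v]\,\|\psi\|_\X\le C_3\e^{-\frac{11}{12}}\|\bar\psi\|_\X\|\psi\|_\X .
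\end{equation}

\emph{Step II: Existence and uniqueness.} Let $r=2\|\cL^{-1}h\|_\X\lesssim\|h\|_{H^1}$. For small $c_0$ we have $C_3\e^{-11/12}r\le\frac14$. By \eqref{bil}, the map $\psi\mapsto\cL^{-1}(h-N(\psi,\psi))$ sends the ball $\|\psi\|_\X\le r$ into itself with Lipschitz constant at most $\frac12$. Its fixed point $\psi$ solves \eqref{eq}, and Lemma \ref{emb} gives \eqref{T2a}.

Let $\tilde\psi\in\X$ be any solution with $\|\tilde v\|_{H^1}\|\tilde v\|_{H^2}\le c_1\e^{4/3}$, and put $\phi=\tilde\psi-\psi$. Then $\cL\phi=-N(\tilde\psi,\phi)-N(\phi,\psi)$, so
\[
\|\phi\|_\X\le\big(C_2\e^{-\frac23}[\tilde v]+\tfrac14\big)\|\phi\|_\X .
\]
By \eqref{e4}, $\e^{-2/3}[\tilde v]\lesssim\sqrt{c_1}$. Hence $\phi=0$ if $c_1$ is small. After decreasing $c_0$, \eqref{T2a} shows that $\psi$ itself lies in this class.\qed

\bigskip\noindent\textbf{Proof of Theorem \ref{T3}.}

Let $d=x+y(2-y)$, which is comparable to the distance to the inflow corners. Lemma \ref{app} states that, for $\psi\in\X$ and $1<p\le2$,
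\begin{equation}\label{five}
\|\psi\|_{W^{5,p}}\lesssim\|\Delta^2\psi\|_{W^{1,p}}+\|d^{-1}\Delta^2\psi\|_{L^p}.
\end{equation}
Put $\eta=\|h\|_{H^1}$ and $N=N(\psi,\psi)$, and write \eqref{eq} as
\[
\e\Delta^2\psi=R:=N-S,\qquad S=h+\mu\Delta v-\mu''v .
\]
By Lemma \ref{emb} and the inequality $\|G\|_{L^4}^2\lesssim\|G\|\|G\|_{H^1}$, we have $\|\bu\|_{L^\infty}+\|\nabla\bu\|_{L^4}\lesssim\e^{-3/4}\eta\lesssim1$. Hence $\|N\|_{H^1}\lesssim\|\psi\|_{H^4}$, and
\begin{equation}\label{R}
\|R\|+\|S\|\lesssim\e^{-\frac12}\eta,\qquad\|R\|_{H^1}+\|N\|_{H^1}\lesssim\e^{-\frac32}\eta .
\end{equation}

\emph{Step I: The general case.} Since $1/d\in L^s$ for all $s<2$, the H\"older and Sobolev inequalities give $\|R/d\|_{L^p}\lesssim\|R\|_{H^1}$ for $p<2$. So \eqref{five} and \eqref{R} bound the first term of \eqref{T3a}.

For the second term, take a smooth $\chi$ equal to $1$ near the inflow corners and to $0$ near $\overline{\Omega'}$. Split $\e\psi=\psi_1+\psi_2$ in $\X$, with $\Delta^2\psi_1=(1-\chi)R$ and $\Delta^2\psi_2=\chi R$. We bound $\psi_1$ in $H^5(\Omega)$ by \eqref{five}. The extension of $\psi_2$ to $\Sigma$ is biharmonic near $\overline{\Omega'}$, so a cut-off and \eqref{ADN} bound its $H^5(\Omega')$ norm by a multiple of $\|\psi_2\|_{H^4}\lesssim\|R\|$. This proves \eqref{T3a}.

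\emph{Step II: The corners.} Let $h\in W^{1,4}$. By Hardy's inequality,
\begin{equation}\label{hd}
\|G/d\|\lesssim\|G\|_{H^1}\quad\text{if $G$ vanishes on both walls, or on $x=0$.}
\end{equation}
This applies to $G=N$. By \eqref{ADN} and \eqref{R}, $\|\psi\|_{W^{4,4}}\lesssim\e^{-1}\|R\|_{L^4}\lesssim\e^{-2}\eta$. Therefore
\[
\|S\|_{C^{1/2}(\overline\Omega)}\lesssim\|S\|_{W^{1,4}}\lesssim\e^{-2}\|h\|_{W^{1,4}} .
\]
Condition \eqref{comp} says that $S$ vanishes at the inflow corners. If it holds, we split $\Omega$ at $d=\e$ and get
\[
\|S/d\|\lesssim\e^{-1}\|S\|+\e^{\frac12}\|S\|_{C^{1/2}}\lesssim\e^{-\frac32}\|h\|_{W^{1,4}} .
\]
Now \eqref{five} with $p=2$ gives $\e^{5/2}\|\psi\|_{H^5}\lesssim\|h\|_{W^{1,4}}$.

Conversely, let $\psi\in\X\cap H^5$ be any solution of \eqref{eq}. The $H^1$ functions $N$ and $\psi_{xxxx}$ vanish on the walls, and $2\psi_{xxyy}+\psi_{yyyy}$ vanishes on $x=0$. By \eqref{hd}, $S/d=(N-\e\Delta^2\psi)/d\in L^2$. But $S$ is continuous on $\overline\Omega$, and $1/d$ is not square integrable near either inflow corner. So $S$ vanishes at both.\qed

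\bigskip\noindent\textbf{Proof of Theorem \ref{T1}.}

We have $U\ge(\frac12\alpha_1+\alpha_2)y(2-y)$, while \eqref{close} gives $|\mu-U|\le\frac12\alpha_0\,y(2-y)$. So for small $\alpha_0$, \eqref{H} holds with $K=K(\alpha_1,\alpha_2)$. Since $U'''=0$,
\[
h=\e(\mu-U)''',\qquad\|h\|_{H^1}\lesssim\|h\|_{W^{1,4}}\lesssim\alpha_0\e^{\frac{11}8+\gamma}.
\]
Thus Theorem \ref{T2} applies for small $\alpha_0$, and \eqref{T2a} gives \eqref{T1a} and \eqref{T1b}. Any solution satisfying \eqref{T1a} has $\|v\|_{H^2}^2\lesssim\alpha_0^2\e^{7/4}$, so for small $\alpha_0$ it lies in the uniqueness class of Theorem \ref{T2}. This proves (i), and (ii) follows from Theorem \ref{T3}.\qed

\appendix
\section{Fifth derivatives for the biharmonic problem}

\begin{lemma}\label{app}
Let $1<p\le2$, $\psi\in\X$ and $G=\Delta^2\psi$. If $G\in W^{1,p}(\Omega)$ and $G/d\in L^p(\Omega)$, then $\psi\in W^{5,p}(\Omega)$ and \eqref{five} holds.
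\end{lemma}

\begin{proof}
Let $M$ be the right side of \eqref{five}. Write $G=G_1+G_2$ with $G_1=xG/d$ and $G_2=y(2-y)G/d$. Since $|\nabla(x/d)|\lesssim1/d$, both have $W^{1,p}(\Omega)$ norm $\lesssim M$. Extend them to $\Sigma$ as in Section 2.1. As $G_1$ vanishes on $x=0$, its extension lies in $W^{1,p}(\Sigma)$.

Extend $G_2$ further, oddly in $y$, to the torus $T=(\mathbb R/4L\mathbb Z)\times(\mathbb R/4\mathbb Z)$. As $G_2$ vanishes on the walls, $\partial_yG_2\in L^p(T)$. Let $\phi$ be the mean-zero solution of $\Delta^2\phi=G_2$ on $T$. The Calder\'on-Zygmund estimate gives
\[
\|\phi\|_{W^{4,p}(T)}+\|\phi_y\|_{W^{4,p}(T)}\lesssim M .
\]
In $\Omega$ we have $\partial_x^5\phi=\partial_xG_2-2\partial_x^3\partial_y^2\phi-\partial_x\partial_y^4\phi$, so $\|\phi\|_{W^{5,p}(\Omega)}\lesssim M$.

Being odd and $4$-periodic in $y$, $\phi$ vanishes on the walls. Thus $\Delta^2(\psi-\phi)=G_1$ in $\Sigma$, with Dirichlet data $0$ and $-\phi_y|_{\partial\Sigma}\in W^{4-1/p,p}(\partial\Sigma)$. By \eqref{ADN} with $k=5$, and uniqueness for $k=4$, we conclude that $\|\psi-\phi\|_{W^{5,p}(\Sigma)}\lesssim M$.
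\end{proof}

\end{document}
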